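\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,geometry,enumitem}

\newcommand{\lc}{[\![}
\newcommand{\oo}{\boldsymbol 1}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ecal}{{\mathcal E}}
\newcommand{\Fcal}{{\mathcal F}}
\newcommand{\Gcal}{{\mathcal G}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp Conditions for the Convergence of Local Supermartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
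Larsson and Ruf showed that several integrability conditions on a local supermartingale are equivalent to the finiteness of a predictable process $H$. We relax each condition by an amount $\phi(H_-)$ and determine exactly for which $\phi$ the equivalence survives. Four different thresholds appear, one of which is Kolmogorov's integral test. Without any integrability condition, we show that the paths of the characteristics and of the quadratic variation do not determine the event of convergence. We characterize this event for every semimartingale by using expected increments of the first characteristic.

\medskip
{\bf Keywords:} Supermartingale convergence, stationary localization, integral test.

{\bf MSC2020 subject classification:} Primary 60G07; secondary: 60F15, 60G17, 60G44.
\end{abstract}

\section{Introduction}

By the convergence theorem of Doob \cite{Doob53}, a supermartingale that stays above an integrable random variable has a finite limit. One may ask how quickly such a floor can recede before convergence is lost. For a continuous local martingale $X$ and the floor $-\phi([X,X])$, a time change reduces the question to Brownian motion, where Kolmogorov's integral test answers it. Jumps change the problem, because a martingale can follow any prescribed drift with high probability by compensating it with rare large jumps.

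For a fixed floor, the general theory is due to Larsson and Ruf \cite{LR}. Let $X=M-A$ be a local supermartingale on a stochastic interval $\lc0,\tau\lc$, let $\nu$ be the compensator of its jump measure, and put
\[
H=[X^c,X^c]+(x^2\wedge|x|)*\nu+A.
\]
Their main result, \cite[Theorem~4.2]{LR}, gives seven conditions that are equivalent to $H_{\tau-}<\infty$. Each requires one of $X^-$, $X^+$, $X$ and $(\Delta X)^-\wedge X^-$ to be \emph{stationarily locally integrable}. In particular that process must have bounded paths, which already fails for a Gaussian random walk.

Our first goal is the optimal form of this theorem for a receding floor. We let the process in question exceed an integrable bound by $\phi(H_-)$, and for each of the seven conditions we find a necessary and sufficient condition on $\phi$ for the equivalence to remain true (Theorem~\ref{T:main}). The result of Larsson and Ruf is the case $\phi=0$. One consequence is the following extension of Doob's theorem. Whatever its jumps, a local supermartingale with $X\ge-\phi(H_-)$ converges, provided that Brownian motion falls below $-\phi$ at arbitrarily large times. For every other $\phi$ this is false.

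Our second goal is to remove integrability altogether. The event of convergence can then be strictly larger than $\{H_{\tau-}<\infty\}$, and one would like to describe it through the paths of the characteristics and the quadratic variation. We prove that this is impossible, even for martingales with bounded paths (Theorem~\ref{T:no}). A description becomes possible, for every semimartingale, once expected increments of the first characteristic are admitted (Theorem~\ref{T:all}).

Integral tests for martingales were obtained by Jain, Jogdeo and Stout \cite{JJS}, Einmahl and Mason \cite{EM}, Shiryaev, Valkeila and Vostrikova \cite{SVV}, and Sasai, Miyabe and Takemura \cite{SMT}. These works use the untruncated variance or the quadratic variation as a clock and restrict the jumps of both signs. Our clock is truncated and our positive jumps are unrestricted, so neither type of result contains the other. Koolen, P\'erez-Ortiz and Lardy \cite{KPL} prove a maximal inequality for supermartingales above a floor that recedes in calendar time. Theorem~\ref{T:no} is in the spirit of Gilat's observation \cite{Gilat} that no three series condition exists for dependent summands. Theorem~\ref{T:all} is a localized version of arguments from the theory of asymptotic martingales; see Austin, Edgar and Ionescu Tulcea \cite{AEI} and Millet and Sucheston \cite{MS}.

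We fix notation in Section~\ref{S:prelim} and define the relaxed localization in Section~\ref{S:loc}. Section~\ref{S:conv} states the results and proves their positive parts. The negative parts are proved by the examples of Section~\ref{S:ex}.

\section{Notation and preliminaries}\label{S:prelim}

We use the notation of \cite{JS}. The filtration satisfies the usual conditions; since all statements hold almost surely, this is no loss of generality. As in \cite{LR}, $\tau>0$ is a foretellable time, that is, the limit of a nondecreasing sequence of bounded stopping times $\tau_n<\tau$. A process on $\lc0,\tau\lc$ is a semimartingale or local (super)martingale if it is one when stopped at each $\tau_n$. Limits are taken as $t\to\tau$, and \emph{convergence} means convergence in $\R$. The symbols $o(\cdot)$ and $O(\cdot)$ are understood pathwise, and $W$ denotes a standard Brownian motion.

Let $X$ be a semimartingale on $\lc0,\tau\lc$ with $X_0=0$, jump measure $\mu$ and compensator $\nu$. Write
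\[
X'=X-x\oo_{|x|>1}*\mu=N+B,\qquad V=[X^c,X^c]+x^2\oo_{|x|\le1}*\nu,
\]
where $N$ is a local martingale and $B$ is the first characteristic of $X$. Both $N$ and $[X',X']-V$ are locally square integrable martingales whose predictable quadratic variations are dominated by $V$. We use two classical facts; see \cite[Chapter~2, \S6]{LS}. First, a locally square integrable martingale $U$ converges on $\{\langle U\rangle_{\tau-}<\infty\}$, and $U/\langle U\rangle\to0$ on the complement. We call this the strong law. Second, $\oo_{|x|>1}*\mu_{\tau-}$ and $\oo_{|x|>1}*\nu_{\tau-}$ are finite on the same event.

\begin{assumption}\label{A}
We have $X=M-A$ on $\lc0,\tau\lc$, where $M$ is a local martingale, $A$ is predictable and nondecreasing, and $M_0=A_0=0$.
\end{assumption}

Under this assumption, set $q(x)=x^2\wedge|x|$ and
\[
H=[X^c,X^c]+q*\nu+A,\qquad L=x^-\oo_{x<-1}*\nu .
\]
These processes are predictable and finite on $\lc0,\tau\lc$, and $H_{0-}=0$. We write $H^Y$ for the analogue of $H$ for another local supermartingale $Y$. Since $B=-A-x\oo_{|x|>1}*\nu$, we have
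\begin{equation}\label{eq:H}
H=V+2L-B,\qquad B\le L,\qquad \dd V+|\dd B|\le\dd H .
\end{equation}
Since $\Delta A_t=-\int x\,\nu(\{t\},\dd x)$ and $q(x)\le|x|$, we also have
\begin{equation}\label{eq:DH}
\Delta H_t\le2\int x^-\,\nu(\{t\},\dd x).
\end{equation}

\section{Stationary localization up to a boundary}\label{S:loc}

Following \cite[Definition~3.1]{LR}, a progressive process $U$ is \emph{stationarily locally integrable on} $D\in\Fcal$ if there are nondecreasing stopping times $\rho_n$ such that $D\subset\bigcup_n\{\rho_n\ge\tau\}$ and each $\sup_t|U_t^{\rho_n}|$ is integrable. If $U$ is predictable and has bounded paths on $D$, the $\rho_n$ can be chosen so that each $U^{\rho_n}$ is bounded by a constant \cite[Lemma~3.2]{LR}.

\begin{definition}[$\phi$-integrability]
A \emph{boundary} is a continuous nondecreasing function $\phi:\R_+\to\R_+$. Under Assumption~\ref{A}, a progressive process $U$ is \emph{$\phi$-integrable on $D$} if $(|U|-\phi(H_-))^+$ is stationarily locally integrable on $D$. \qed
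\end{definition}

Stopping $X$ also stops $H$. To prove that $H_{\tau-}<\infty$ on $D$, we may therefore replace $X$ by $X^{\rho_n}$ whenever $D\subset\bigcup_n\{\rho_n\ge\tau\}$. We call this \emph{localization}.

\begin{definition}[Lower function]
A boundary $\phi$ is a \emph{lower function} if $\inf_{s\ge0}(W_s+\phi(s))=-\infty$ almost surely. \qed
\end{definition}

\begin{lemma}[Properties of lower functions]\label{L:lower}
If a boundary $\phi$ is not a lower function, then $\inf_s(W_s+\phi(s))>-\infty$ almost surely. If it is one, then so are $K+\phi(K'+\cdot)$ and $\phi+(r+\cdot)^{2/5}$ for all $K,K'\ge0$ and $r>0$.
\end{lemma}

\begin{proof}
The first claim is Kolmogorov's zero--one law. The second holds because $W_{K'+\cdot}-W_{K'}$ is a Brownian motion. Finally, $a=(r+\cdot)^{2/5}$ has a square integrable derivative. By the Cameron--Martin theorem, $W+a-a(0)$ and $W$ have equivalent laws on $C(\R_+)$.
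\end{proof}

The last argument also shows that $\phi$ is a lower function if and only if, almost surely, $W_s<-\phi(s)$ for arbitrarily large $s$. If $\phi(v)/\sqrt v$ is eventually positive and nondecreasing, Kolmogorov's test (see \cite{IM}) says that this is equivalent to
\[
\int^\infty\frac{\phi(v)}{v^{3/2}}\,e^{-\phi(v)^2/(2v)}\,\dd v=\infty .
\]

\section{Convergence of local supermartingales}\label{S:conv}

\subsection{Convergence results with a receding boundary}

Put $Z=(\Delta X)^-\wedge X^-$ and $\tau_J=\inf\{t:\Delta X_t=-1\}$, and let $\Ecal(X)$ be the stochastic exponential of $X$. The labels below match those of \cite[Theorem~4.2]{LR}.

\begin{theorem}[The admissible boundaries]\label{T:main}
Fix a boundary $\phi$. For $X$ as in Assumption~\ref{A} and $D\in\Fcal$, consider the following conditions.
\begin{enumerate}[label={\rm(\alph*)}]
\item $X$ converges on $D$, and $Z$ is $\phi$-integrable on $D$.
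\item $\liminf X>-\infty$ on $D$, and $Z$ is $\phi$-integrable on $D$.
\item $X^-$ is $\phi$-integrable on $D$.
\item $X^+$ is $\phi$-integrable on $D$, and $A_{\tau-}<\infty$ on $D$.
\item $X$ is $\phi$-integrable on $D$.
\item $H_{\tau-}<\infty$ on $D$.
\item $[X,X]_{\tau-}<\infty$ and $\limsup X>-\infty$ on $D$, and $Z$ is $\phi$-integrable on $D$.
\item On $D$, either $\Ecal(X)$ has a finite nonzero limit or $\tau_J<\tau$; and $Z$ is $\phi$-integrable on $D$.
\end{enumerate}
Condition {\rm(h)} is considered only for processes that are constant after $\tau_J$. Each condition in the table below is equivalent to {\rm(f)}, for all $X$ and $D$, if and only if $\phi$ meets the requirement in its row.
\begin{center}\upshape
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
condition & requirement on $\phi$ & admissible growth, for example\\\hline
(c), (d), (e) & $\phi$ is a lower function & $\sqrt{2v\log\log v}$\\
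(b) & $\int_1^\infty v^{-1/2}(1+\phi(v))^{-1}\,\dd v=\infty$ & $\sqrt v\,\log v$\\
(g) & $\limsup_{v\to\infty}\phi(v)/v<\infty$ & $v$\\
(a), (h) & $\int_1^\infty(1+\phi(v))^{-1}\,\dd v=\infty$ & $v\log v$
\end{tabular}
\end{center}
When a requirement fails, there is a counterexample with $A=0$, $\tau=\infty$ and $D=\Omega$.
\end{theorem}

From \cite[Theorem~4.2]{LR} we use only that (f) implies all the other conditions with $\phi=0$. It then implies them for every $\phi$, and in particular it implies convergence.

\begin{corollary}[The event of convergence]\label{C:events}
Suppose Assumption~\ref{A} holds, $\phi$ meets the requirements for {\rm(b)} and {\rm(g)}, and $Z$ is $\phi$-integrable on $\{\limsup X>-\infty\}$. Then, almost surely,
\begin{align*}
\{X\text{ converges}\}&=\{\liminf X>-\infty\}=\{H_{\tau-}<\infty\}\\
&=\{[X,X]_{\tau-}<\infty\}\cap\{\limsup X>-\infty\}.
\end{align*}
Both requirements on $\phi$ are necessary for this to hold for all such $X$.
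\end{corollary}

\begin{proof}
Apply the equivalences of (b) and (g) with (f), taking each event in turn as $D$. Necessity follows from the last assertion of Theorem~\ref{T:main}.
\end{proof}

For $\phi=0$ this is \cite[Corollary~4.4]{LR}. The centered Gaussian random walk satisfies the hypothesis with $\phi(v)=\sqrt v$, but not with $\phi=0$.

\begin{corollary}[A one-sided law of the iterated logarithm]
Suppose Assumption~\ref{A} holds. Let $\phi_1,\phi_2$ be boundaries whose sum is a lower function, and let $(\Delta X)^-$ be $\phi_1$-integrable on $D$. Then $\liminf(X+\phi_2(H_-))=-\infty$ on $D\cap\{H_{\tau-}=\infty\}$. In particular, if $\phi_1(v)=o(\sqrt{v\log\log v})$, then on this event
\[
\liminf\frac{X}{\sqrt{2H_-\log\log H_-}}\le-1 .
\]
\end{corollary}

\begin{proof}
Stopping when $X+\phi_2(H_-)$ first falls below $-n$ shows that $X^-$ is $(\phi_1+\phi_2)$-integrable on $D\cap\{\liminf(X+\phi_2(H_-))>-\infty\}$. Now use (c) $\Longrightarrow$ (f). For the last claim, take $\phi_2(v)=(1-\varepsilon)\sqrt{2v\log\log v}$ for large $v$.
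\end{proof}

\subsection{Convergence results without integrability}

A local supermartingale can converge although $H_{\tau-}=\infty$. Part (i) of the next result shows that, in this case, asymptotically half of $H$ comes from compensating large negative jumps.

\begin{proposition}[The share of large negative jumps]\label{P:half}
Under Assumption~\ref{A}, the following hold almost surely on $\{H_{\tau-}=\infty\}$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $X$ converges, then $L/H\to1/2$.
\item If $\Ecal(X)$ has a finite nonzero limit, then $\liminf L/H\ge1/3$.
\item If $[X,X]_{\tau-}<\infty$ and $\limsup X>-\infty$, then $\limsup L/H\ge1/2$.
\end{enumerate}
In all three cases $\Delta X\to0$ and $X^+=O(H)$.
\end{proposition}

No condition on the paths of the characteristics can turn (i) into a characterization.

\begin{theorem}[The characteristics do not determine convergence]\label{T:no}
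There is a martingale $X$ on $[0,\infty)$, in its own filtration and with almost surely bounded paths, such that
\[
0<\P(X\text{ converges}\mid\Gcal)<1\quad\text{almost surely},
\]
where $\Gcal$ is generated by the entire paths of $B$, $[X^c,X^c]$, $\nu$, $[X,X]$ and $\Delta X$.
\end{theorem}

The missing information lies in the relation of $B$ to the filtration. Let $X$ be any semimartingale on $\lc0,\tau\lc$ with $X_0=0$. Choose the sequence $(\tau_n)$ so that $V$ and the total variation of $B$ are bounded on each $[0,\tau_n]$. This is possible because both have jumps bounded by one. For a stopping time $\rho$, put
\[
\varepsilon_n(\rho)=\sup\,\E\big[B^\rho_{\sigma'}-B^\rho_\sigma\big],
\]
the supremum being over all stopping times with $\tau_n\le\sigma\le\sigma'\le\tau_m$ for some $m$. We call $B$ an \emph{asymptotic supermartingale on $D$} if there are stopping times $\rho_k$ with $D\subset\bigcup_k\{\rho_k\ge\tau\}$ and $\lim_n\varepsilon_n(\rho_k)=0$ for each $k$.

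\begin{theorem}[Convergence of an arbitrary semimartingale]\label{T:all}
Let $X$ be a semimartingale on $\lc0,\tau\lc$ with $X_0=0$, and let $D\in\Fcal$. The following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $X$ converges on $D$.
\item $\liminf X>-\infty$ and $\oo_{|x|>1}*\nu_{\tau-}<\infty$ on $D$, and $B$ is an asymptotic supermartingale on $D$.
\end{enumerate}
\end{theorem}

For example, under Assumption~\ref{A} we have $\dd B\le\dd L$, so by localization $B$ is an asymptotic supermartingale on $\{L_{\tau-}<\infty\}$.

\subsection{Some auxiliary results}

The first lemma explains why $H$ is the right clock: a concave function of $X$ loses drift at a rate proportional to $\dd H$.

\begin{lemma}[Concave functions]\label{L:concave}
Let $u$ be nondecreasing, concave and $C^2$ on an open interval $I\supset[y-1,y+1]$. Suppose $-u''\ge2c\ge0$ on $[y-1,y+1]$. Then
\[
\tfrac12u''(y)\le-c,\qquad -u'(y)\le-c,\qquad u(y+x)-u(y)-u'(y)x\le-c\,q(x)\quad(y+x\in I).
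\]
\end{lemma}

\begin{proof}
The first inequality is assumed, and the second follows from $0\le u'(y+1)\le u'(y)-2c$. For $|x|\le1$ the third is Taylor's formula. Its left side $G(x)$ is concave with $G(0)=0$, so $G(x)\le|x|\,G(x/|x|)\le-c|x|$ for $|x|>1$.
\end{proof}

The next lemma is the main step. As in Lindeberg's method, we evaluate a solution of the heat equation along the process. Concavity takes the place of the usual bounds on the jumps, and a small shift of the boundary makes the error terms integrable.

\begin{lemma}[Comparison with Brownian motion]\label{L:BM}
Suppose Assumption~\ref{A} holds and $X\ge-\phi(H_-)$ for a lower function $\phi$. Then $H_{\tau-}<\infty$ almost surely.
\end{lemma}

\begin{proof}
\emph{Step 1: the test function.} Fix $\lambda>0$ and $r\ge6$. Put $a(v)=(r+v)^{2/5}\ge2$ and $\psi=\phi+a$, with $\psi(v)=\psi(0)$ for $v<0$. On the open set $\{(y,v):y>-\psi(v)\}$ define
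\[
\zeta(y,v)=\inf\{s\ge0:y+W_s\le-\psi(v+s)\},\qquad w(y,v)=\E\big[1-e^{-\lambda(v+\zeta(y,v))}\big].
\]
Then $1-e^{-\lambda v}\le w\le1$. Since $\psi$ is nondecreasing, $\zeta$ and $w$ are nondecreasing in both variables. By the strong Markov property, $w$ has the mean value property for space-time Brownian motion. Hence it is smooth and satisfies $w_v+\frac12w_{yy}=0$; see \cite{Doob84}. In particular $w_{yy}=-2w_v\le0$, so $w$ is concave in $y$.

Let $v\ge0$ and $d=y+\psi(v)$. The half-strip $(y-d,y+d)\times[v,\infty)$ lies in the domain of $w$, and $0\le w\le1$ there. The interior estimates for the heat equation \cite[\S2.3.3]{Evans} give a universal constant $C$ such that, at $(y,v)$,
\begin{equation}\label{eq:est}
|\partial_y^jw|\le Cd^{-j}\quad(j=1,2,3),\qquad|w_{vv}|\le Cd^{-4}.
\end{equation}
If $y\ge-\phi(v)$, then $d\ge a(v)\ge2$, so $|w_{yyy}(\cdot,v)|\le8Ca(v)^{-3}$ on $[y-1,y+1]$. Thus Lemma~\ref{L:concave} applies to $w(\cdot,v)$ at $y$ with
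\[
c(y,v)=\big(w_v(y,v)-4Ca(v)^{-3}\big)^+ .
\]

\emph{Step 2: It\^o's formula.} Both $X_t$ and $X_{t-}$ are at least $-\phi(H_{t-})$, and $\nu$ is carried by the predictable set $\{X_-+x\ge-\phi(H_-)\}$. Since $H$ is predictable and nondecreasing, It\^o's formula can be arranged as
\begin{align*}
w(X,H)={}&w(0,0)+w_y(X_-,H)\cdot X+\tfrac12w_{yy}(X_-,H)\cdot[X^c,X^c]\\
&+\big(w(X_-+x,H)-w(X_-,H)-w_y(X_-,H)x\big)*\mu+w_v(X_-,H)\cdot H+S,
\end{align*}
where
\[
S_t=\sum_{s\le t}\int_{H_{s-}}^{H_s}\big(w_v(X_{s-},v)-w_v(X_{s-},H_s)\big)\,\dd v .
\]
By \eqref{eq:est}, the integrand against $\mu$ is bounded in absolute value by a multiple of $q(x)$, so it can be compensated. The three inequalities of Lemma~\ref{L:concave} control the terms in $[X^c,X^c]$, $A$ and $\nu$, respectively. Therefore $w(X,H)-w(0,0)$ is the sum of a local martingale and a process $\Gamma$ with
\[
\Gamma\le\big(w_v(X_-,H)-c(X_-,H)\big)\cdot H+S\le4C\int_0^\infty a(v)^{-3}\,\dd v+S .
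\]
The last step uses that $a^{-3}$ is decreasing.

\emph{Step 3: the jumps of $H$.} By \eqref{eq:DH} and the support of $\nu$, we have $\Delta H_s\le2(X_{s-}+\phi(H_{s-}))$. For $v\ge H_{s-}$, the distance $d=X_{s-}+\psi(v)$ is thus at least $\Delta H_s/2$ and at least $a(v)$. Hence \eqref{eq:est} gives
\[
S_t\le\sum_{s\le t}\Delta H_s\int_{H_{s-}}^{H_s}|w_{vv}(X_{s-},v)|\,\dd v\le2C\int_0^\infty a(v)^{-3}\,\dd v .
\]
As $\int_0^\infty a^{-3}\,\dd v=5r^{-1/5}$, we obtain $\Gamma\le30Cr^{-1/5}$.

\emph{Step 4: conclusion.} The local martingale of Step~2 is now bounded below, so its expectation at $\tau_n$ is nonpositive. Consequently,
\[
\P(H_{\tau-}=\infty)\le\lim_n\E\big[1-e^{-\lambda H_{\tau_n}}\big]\le\E\big[1-e^{-\lambda\zeta(0,0)}\big]+30Cr^{-1/5}.
\]
By Lemma~\ref{L:lower}, $\psi$ is a lower function, so $\zeta(0,0)<\infty$ almost surely. Let $\lambda\downarrow0$ and then $r\uparrow\infty$.
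\end{proof}

\subsection{Proof of Proposition~\ref{P:half}}

In each case $\Delta X\to0$; in case (ii) this is because $1+\Delta X=\Ecal(X)/\Ecal(X)_-$. Hence $X-X'$ is eventually constant. The strong law and $V\le H$ give
\[
X=B+o(H),\qquad[X',X']=V+o(H).
\]
In particular $X^+=O(H)$, by \eqref{eq:H}.

(i) Here $B=o(H)$, so by \eqref{eq:H} it suffices to show that $V=o(H)$. For all rational $c$ simultaneously,
\[
[X',X']=(X'-c)^2-c^2-2(X'_--c)\cdot N-2(X'_--c)\cdot B .
\]
The integral against $N$ is $o(H)$ by the strong law, since the path of $X'$ is bounded. If $|c-\lim X'|<\varepsilon$, the integral against $B$ is at most $\varepsilon H+O(1)$ in absolute value. Thus $\limsup V/H\le2\varepsilon$ for every $\varepsilon>0$.

(ii) The process $\log|\Ecal(X)|=X-\frac12[X^c,X^c]-(x-\log|1+x|)*\mu$ converges. Since $\Delta X\to0$, it follows that $X=(\frac12+o(1))[X',X']+O(1)$. Hence $V=2B+o(H)$, and \eqref{eq:H} yields $H=B+2L+o(H)\le3L+o(H)$.

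(iii) Here $V=o(H)$, so $2L=H+X+o(H)$ by \eqref{eq:H}. Moreover, $\limsup X/H\ge0$. \qed

\subsection{Proof of Theorem~\ref{T:main}}

We show that each condition implies (f) under the requirement in its row. Necessity of the requirements is proved in Examples~\ref{E:c}--\ref{E:g}. Below, $\Theta$ denotes a nonnegative integrable random variable.

\medskip
(c) $\Longrightarrow$ (f): By localization we may assume that $X\ge-\phi(H_-)-\Theta$. For $K\in\mathbb N$, the time $\rho=\inf\{t:X_t+\phi(H_{t-})<-K\}$ satisfies $\rho\ge\tau$ on $\{\Theta\le K\}$. So we may also assume that $X=X^\rho$. Let
\[
J=\big(X_\rho+\phi(H_{\rho-})+K\big)^-\,\oo_{\lc\rho,\tau\lc},
\]
and let $\widetilde J$ be its compensator. Then $J\le\Theta$, hence $\E[\widetilde J_{\tau-}]<\infty$. After a further localization, $\widetilde J\le K'$ for a constant $K'$.

The process $Y=X+J-\widetilde J$ satisfies Assumption~\ref{A}, with the same $A$ and the same continuous martingale part as $X$. Since $q$ is $2$-Lipschitz,
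\[
q(\Delta X)\le q(\Delta Y)+2\Delta J+2\Delta\widetilde J .
\]
Summing and compensating gives $H\le H^Y+4\widetilde J$. Therefore
\[
Y\ge-K-K'-\phi(H^Y_-+4K').
\]
Lemmas~\ref{L:lower} and~\ref{L:BM} yield $H^Y_{\tau-}<\infty$, and so $H_{\tau-}<\infty$.

\medskip
(e) $\Longrightarrow$ (f): Condition (e) implies (c).

\medskip
(d) $\Longrightarrow$ (f): Localize so that $A\le K$ and $X\le\phi(H_-)+\Theta$. The Lipschitz property of $q$ gives $H\le H^M+3A$. Hence $-M\ge-\phi(H^M_-+3K)-K-\Theta$. Since $H^{-M}=H^M$, the implication (c) $\Longrightarrow$ (f) for $-M$ gives $H^M_{\tau-}<\infty$, and so $H_{\tau-}<\infty$.

\medskip
(b) $\Longrightarrow$ (f): Localize so that $Z\le\phi(H_-)+\Theta$ and $X=X^\rho$, where $\rho=\inf\{t:X_t<-K\}$ and $K\ge1$. We show that $p=\P(H_{\tau-}=\infty)$ vanishes. Put $\eta=H_{\rho-}$ on $\{\rho<\tau\}$ and $\eta=\infty$ elsewhere. Since $X_{\rho-}\ge-K$, we have
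\begin{equation}\label{eq:over}
(X_\rho+K)^-\le Z_\rho\le\phi(\eta)+\Theta\qquad\text{on }\{\rho<\tau\}.
\end{equation}

We first prove a weak type inequality, similar to Burkholder's inequality for the square function \cite{Burk}. The function $u(y)=\log(2/(1+e^{-y}))$ is increasing, has $u''<0$, and satisfies $-y^-\le u(y)\le y^+$. Choose $c\in(0,u(1)]$ with $-u''\ge2c$ on $[-1,2]$. For $R\ge K$, let
\[
\sigma=\inf\{t:X_t+K>R\text{ or }H_t\ge R^2\},\qquad U=R\,u\Big(\frac{X^\sigma+K}{R}\Big)+\frac cR\,H^\sigma .
\]
Up to time $\sigma\wedge\rho$ we have $X_-+K\in[0,R]$. By It\^o's formula and Lemma~\ref{L:concave}, applied to $Ru(\cdot/R)$ with constant $c/R$, the process $U$ is a local supermartingale. It satisfies $U_0\le K$, and \eqref{eq:over} gives $U\ge-\Theta-\phi(\eta)\oo_{\eta\le R^2}$. On $\{H_{\tau-}=\infty\}$ we have $\sigma<\tau\le\rho$, and hence $U_\sigma\ge cR$. Writing $v=R^2$, we obtain from Fatou's lemma that
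\begin{equation}\label{eq:weak}
cp\sqrt v\le K+\E[\Theta]+\E\big[\phi(\eta)\oo_{\eta\le v}\big],\qquad v\ge K^2 .
\end{equation}

If $\phi$ is bounded, this forces $p=0$. Otherwise, let $m$ be the measure on $\R_+$ with $m([v,\infty))=1/(1+\phi(v))$. By Fubini's theorem, the right side of \eqref{eq:weak} has $m$-integral at most $K+\E[\Theta]+1$. On the other hand,
\[
\int_0^\infty\sqrt v\,m(\dd v)=\int_0^\infty\frac{\dd v}{2\sqrt v\,(1+\phi(v))}=\infty .
\]
Hence $p=0$ in this case too.

\medskip
(a), (g) or (h) $\Longrightarrow$ (f): Let $D'=D\cap\{H_{\tau-}=\infty\}$. In case (h), $H$ is constant after $\tau_J$, so $\tau_J\ge\tau$ on $D'$. Thus in each case one part of Proposition~\ref{P:half} applies on $D'$. There, $X$ has finitely many jumps below $-1$, and $X^+=O(H)$.

Consider the predictable function $z=(x^-\wedge(X_-+x)^--\phi(H_-))^+$. If we localize so that $Z\le\phi(H_-)+\Theta$ and stop at the $k$-th jump below $-1$, then $(1+z)\oo_{x<-1}*\mu_{\tau-}\le k(1+\Theta)$. Taking expectations shows that $(1+z)\oo_{x<-1}*\nu_{\tau-}<\infty$ on $D'$. Since $x^-\le X_-^++\phi(H_-)+z$, it follows that
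\begin{equation}\label{eq:L}
\int_0^{\tau-}\frac{\dd L}{g(H_-)}<\infty\quad\text{on }D',\qquad\text{where }g(v)=1+v+\phi(v).
\end{equation}

In case (g) we have $g(v)=O(v)$. Then \eqref{eq:L} and Kronecker's lemma give $L/H\to0$ on $D'$. By Proposition~\ref{P:half}(iii), $\P(D')=0$.

In cases (a) and (h) we have $\int^\infty\dd v/g(v)=\infty$. Indeed, otherwise monotonicity would give $v/g(v)\to0$. Then $g\le2(1+\phi)$ eventually, contrary to the requirement on $\phi$. By Proposition~\ref{P:half}(i) and (ii), on $D'$ we have $H\le4L$ after some time $t_0<\tau$. Therefore
\[
\int_{(t_0,\tau)}\frac{\dd L}{g(H_-)}\ge\int_{(t_0,\tau)}\frac{\dd L}{g(4L_-)}\ge\int_{L_{t_0}}^\infty\frac{\dd v}{g(4v)}=\infty\quad\text{on }D'.
\]
By \eqref{eq:L}, $\P(D')=0$. \qed

\subsection{Proof of Theorem~\ref{T:all}}

Under either condition, $X$ has finitely many jumps larger than one in absolute value on $D$. Hence $\oo_{|x|>1}*\nu_{\tau-}<\infty$ and $X-X'$ is eventually constant on $D$. Also, each $N^{\tau_m}$ is a square integrable martingale, so $B$ may be replaced by $X'$ in the definition of $\varepsilon_n(\rho)$.

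\medskip
(i) $\Longrightarrow$ (ii): Put $\delta_n=\sup_{\tau_n\le t<\tau}|X'_t-X'_{\tau_n}|$, so that $\delta_n\to0$ on $D$. Given $k$, choose $K$ and $n_1<n_2<\cdots$ such that
\[
\P\big(D\cap\{\sup|X'|>K\}\big)\le2^{-k},\qquad\P\big(D\cap\{\delta_{n_j}>1/j\}\big)\le2^{-k-j}\quad(j\in\mathbb N).
\]
Let $\rho_k$ be the infimum of the times $t$ at which $|X'_t|>K$, or at which $t\ge\tau_{n_j}$ and $|X'_t-X'_{\tau_{n_j}}|>1/j$ for some $j$. Then $\P(D\cap\{\rho_k<\tau\})\le2^{1-k}$. The process $(X')^{\rho_k}$ is bounded by $K+1$ and converges almost surely. Since $\varepsilon_n(\rho_k)$ is at most the expected oscillation of this process after $\tau_n$, it tends to zero by dominated convergence.

\medskip
(ii) $\Longrightarrow$ (i): Fix $k$ and $K$, and let $\rho=\rho_k\wedge\inf\{t:X'_t<-K\}$. It suffices to show that $Y=(X')^\rho$ converges almost surely. We have $Y\ge-K-1$. Replacing $\sigma'$ by $(\sigma'\wedge\rho)\vee\sigma$ shows that $\varepsilon_n(\rho)\le\varepsilon_n(\rho_k)\to0$. In particular $\sup_m\E[Y_{\tau_m}]<\infty$, so $\liminf Y<\infty$ by Fatou's lemma.

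Fix $\alpha<\beta$ and let $F=\{\liminf Y<\alpha<\beta<\limsup Y\}$. Choose $F_n\in\Fcal_{\tau_n}$ with $\P(F\triangle F_n)\to0$. Let $\sigma=\inf\{t\ge\tau_n:Y_t<\alpha\}$ on $F_n$ and $\sigma=\infty$ elsewhere, and let $\sigma'=\inf\{t\ge\sigma:Y_t>\beta\}$. For $m\ge n$,
\[
Y_{\sigma'\wedge\tau_m}-Y_{\sigma\wedge\tau_m}\ge(\beta-\alpha)\oo_{\sigma'\le\tau_m}-(K+1+|\alpha|)\oo_{\sigma\le\tau_m<\sigma'} .
\]
On $F\cap F_n$ we have $\sigma'<\tau$. Taking expectations and letting $m\to\infty$ therefore gives
\[
\varepsilon_n(\rho)\ge(\beta-\alpha)\,\P(F\cap F_n)-(K+1+|\alpha|)\,\P(F_n\setminus F).
\]
Letting $n\to\infty$ yields $\P(F)=0$. Hence $Y$ converges. \qed

\section{Counterexamples}\label{S:ex}

We now prove the necessity assertions of Theorem~\ref{T:main}, and then Theorem~\ref{T:no}. Throughout, $\tau=\infty$ and $D=\Omega$. The constructions adapt the one-jump martingales and the random walks with rare large jumps of \cite[Section~5]{LR}. The latter are credited there to an example of Lowther.

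\subsection{Martingales with at most one jump}

\begin{example}[Conditions (c), (d) and (e)]\label{E:c}
Suppose $\phi$ is not a lower function, and let $X=W$, so that $H_t=t$. By Lemma~\ref{L:lower} and symmetry, the continuous process $(|W|-\phi(H))^+$ has bounded paths. Hence (c), (d) and (e) hold, but (f) fails. \qed
\end{example}

In the next three examples, $\rho$ is the first time at which a given continuous cumulative hazard exceeds an independent standard exponential variable. The filtration is generated by $\oo_{\lc\rho,\infty\lc}$ and, where it appears, $W$. The compensator of $\oo_{\lc\rho,\infty\lc}$ is the cumulative hazard stopped at $\rho$. If the total hazard is finite, then $\P(\rho=\infty)>0$.

\begin{example}[Condition (b)]
Let $\gamma=1+\phi$ and suppose $\int_1^\infty\dd v/(\sqrt v\,\gamma(v))<\infty$. Let $\ell$ be the local time for which $|W|-\ell$ is a Brownian motion, and take the cumulative hazard $\int_0^t\dd\ell_s/\gamma(s)$. The total hazard has expectation $\int_0^\infty\dd s/(\sqrt{2\pi s}\,\gamma(s))<\infty$. The process
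\[
X=|W|^\rho-\gamma(\rho)\oo_{\lc\rho,\infty\lc}
\]
is a local martingale with $H_t=t\wedge\rho+\ell_{t\wedge\rho}$. We have $\liminf X>-\infty$ and $Z\le1+\phi(H_-)$, so (b) holds. On $\{\rho=\infty\}$, however, $H_{\infty-}=\infty$ and $X=|W|$ diverges. \qed
\end{example}

Now let $b$ be continuous and piecewise linear, with $b(0)=0$ and right derivative $b'\in\{-1,1\}$. Let $\gamma\ge1$ be locally bounded and measurable with $\int_0^\infty\dd s/\gamma(s)<\infty$, and take the cumulative hazard $\int_0^t\dd s/\gamma(s)$. Then
\begin{equation}\label{eq:one}
X_t=b(t\wedge\rho)-b'(\rho)\gamma(\rho)\oo_{t\ge\rho}
\end{equation}
is a martingale with $H_t=t\wedge\rho$ and $[X,X]_{\infty-}<\infty$. Since $\P(\rho=\infty)>0$, condition (f) fails.

\begin{example}[Conditions (a) and (h)]
Suppose $\int_1^\infty\dd v/(1+\phi(v))<\infty$. In \eqref{eq:one}, take $\gamma=1+\phi$ and let $b$ consist of consecutive tents of heights $1,\frac12,\frac13,\dots$. Then $Z\le1+\phi(H_-)$ and $X$ converges. On $\{\rho=\infty\}$ we have $\Ecal(X)=e^b\to1$. On $\{\rho<\infty\}$, either $\tau_J<\infty$ or $\Ecal(X)$ is eventually a nonzero constant. Thus (a) and (h) hold. \qed
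\end{example}

\begin{example}[Condition (g)]\label{E:g}
Suppose $\limsup\phi(v)/v=\infty$. Choose $h_k\ge1$ with $h_{k+1}>2h_k$ and $\phi(h_k)\ge2^kh_k$. In \eqref{eq:one}, take $b'=1$ and $\gamma=2^kh_k$ on $[h_k,2h_k)$, and take $b'=-1$ and $\gamma(s)=(1+s)^2$ elsewhere. The total hazard is at most $2$. Negative jumps occur only in the intervals $[h_k,2h_k)$, so $Z\le\phi(H_-)$. Moreover $b(2h_k)\ge0$, so $\limsup X>-\infty$. Thus (g) holds. \qed
\end{example}

\subsection{A martingale whose characteristics hide its convergence}

\begin{proof}[Proof of Theorem~\ref{T:no}]
Put $c_n=n^{-1/2}$. For $n\ge2$, let $a_n=\pm1/(\sqrt n\log n)$. Since $\sum c_n|a_n|=\infty$ and $c_na_n\to0$, we can choose the signs so that $f_n=\sum_{k=2}^nc_ka_k$ is bounded and does not converge. Note that $\sum a_n^2<\infty$.

Let $(\vartheta_n)_{n\ge2}$ be independent Bernoulli variables with means $2^{-n}$, independent of $W$. Define
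\[
\theta=\oo_{W_1>0},\qquad\xi_n=W_n-W_{n-1}-\theta a_n,\qquad X_t=\int_0^tc_{\lceil s\rceil}\,\dd W_s-\sum_{2\le n\le t}c_n\xi_n(1-2^n\vartheta_n).
\]
Use the filtration generated by $W$ in which $\vartheta_n$ is revealed at time $n$. This is the filtration of $X$, because the continuous part of $X$ determines $W$, and $\xi_n\ne0$ almost surely. As $\xi_n$ is $\Fcal_{n-}$-measurable, $X$ is a martingale.

For $n\ge2$ we have
\[
X_n=W_1+\theta f_n+\sum_{k=2}^n2^kc_k\xi_k\vartheta_k .
\]
By the Borel--Cantelli lemma, only finitely many $\vartheta_k$ are nonzero, and
\[
\sup_{n-1\le t<n}|X_t-X_{n-1}|=c_n\sup_{n-1\le t<n}|W_t-W_{n-1}|\longrightarrow0 .
\]
So $X$ has bounded paths, and it converges exactly on $\{\theta=0\}$.

The process $[X^c,X^c]$ is deterministic, while $\nu$, $B$, $\Delta X$ and $[X,X]$ are functions of the sequence $(\xi_n,\vartheta_n)_{n\ge2}$. Given $\theta$, the $\xi_n$ are independent Gaussian variables with mean $-\theta a_n$ and variance one, and they are independent of $(\vartheta_n)$. Since $\sum a_n^2<\infty$, the conditional laws of the sequence given $\theta=0$ and given $\theta=1$ are equivalent. By Bayes' formula, the conditional probability of $\{\theta=0\}$ given the sequence lies in $(0,1)$ almost surely. The same then holds given the smaller $\sigma$-field $\Gcal$.
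\end{proof}

\end{document}
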